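\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Constant-Weight Codes of Large Weight\\ Nearly Meeting the Johnson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary code of length $n$, constant weight $w$ and distance four has at most $J(n,w)=\binom nw/(n-w+1)$ codewords, with equality precisely for Steiner systems $S(w-1,w,n)$. The general existence theorems for such systems need $n$ to be at least exponential in $w$. At shorter lengths, the standard lower bound is the bound $(1-p)J(n,w)$ of Graham and Sloane, where $p=(w-1)/n$. We show that polynomial length suffices to meet the Johnson bound to any polynomial accuracy. For all $K$ and $\eps>0$, there are codes of size at least $(1-n^{-K})J(n,w)$ whenever $m=n-w+1$ is a large power of a suitable fixed prime and $w\le m^{2/3-\eps}$. In fact, $m$ disjoint codes cover all but an $n^{-K}$ fraction of the words of weight $w$. By a lengthening method, we then obtain codes of size at least $(1-p^{2-\eps})J(n,w)$ for every small relative weight $p$ and every length $n\ge p^{-6}$.
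\end{abstract}

\section{Introduction}

A basic question about constant-weight and constant-composition codes is how long a code must be before it can meet the Johnson bound. Chee {\em et al.} \cite{CDLL} and Chee and Zhang \cite{CZ} studied this question for codes of weight $w$ and distance $2w-1$, which have linear size. There, a length polynomial in $w$ is enough. For smaller distances, most general results fix the weight and let the length grow \cite{Rodl,KeevashI,GKLO,LS}. This paper treats growing weights at the other end of the range of distances, namely binary codes of distance four.

We write $[n]=\{1,\ldots,n\}$ and $\bz_n=\bz/n\bz$. A binary word of length $n$ is identified with its support, a subset of $[n]$. The {\em weight} of a word $x$ is $|x|$, and the {\em zeros} of $x$ are the coordinates outside $x$. If $u$ is a zero of $x$, then $x+u$ denotes $x\cup\{u\}$. For $I\subseteq[n]$, we write $x|_I$ for the word obtained by reading the coordinates of $I$ in increasing order. The distribution on words in which the coordinates are independent, each being one with probability $p$, is denoted by $\mu_p$.

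An {\em $(n,4,w)$-code} is a set of words of length $n$ and weight $w$ with pairwise Hamming distance at least four. Equivalently, each $(w-1)$-set lies in at most one codeword. The largest size of such a code is $A(n,4,w)$. If each $(w-1)$-set lies in exactly one codeword, the code is a {\em Steiner system} $S(w-1,w,n)$. A partition of all $w$-subsets of $[n]$ into such systems is a {\em large set}, and has $n-w+1$ parts. Counting $(w-1)$-sets gives the following bound.

\begin{proposition}[Johnson Bound \cite{Johnson}]
\[A(n,4,w)\le J(n,w):=\frac1w\binom n{w-1}=\frac{1}{n-w+1}\binom nw.\]
\end{proposition}

In the other direction, the words $x$ of weight $w$ with a given value of $\sum_{i\in x}i \bmod n$ form a code.

\begin{proposition}[Graham and Sloane \cite{GS}]\label{gs}
With $p=(w-1)/n$, we have $A(n,4,w)\ge\frac1n\binom nw=(1-p)J(n,w)$.
\end{proposition}

In particular, $A(n,4,w)\sim J(n,w)$ for $w=o(n)$; see also Kuzyurin \cite{Kuz}. For fixed $w$, Keevash \cite{KeevashI,KeevashII} proved that Steiner systems and large sets exist for all large $n$ that satisfy the divisibility conditions. Glock {\em et al.} \cite{GKLO} gave another proof for Steiner systems.

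\subsection{Problem Status and Contribution}

The existence theorems just mentioned require $n$ to be at least exponential in $w$; see \cite{KeevashShort} for an explicit threshold. Many individual values of $A(n,4,w)$ have been bounded by the partitioning construction and by computer search \cite{vPE,BSSS}. But when $w$ is a power of $n$, or is proportional to $n$, Proposition~\ref{gs} is to our knowledge still the best published asymptotic lower bound. Its relative distance from the Johnson bound is $p$. At $p=1/2$, this gap is responsible for the factor of two between the bounds on the logarithm of the number of matroids in \cite{BPP}.

Our first result replaces the relative error $p$ by an arbitrary negative power of $n$, for weights almost as large as $n^{2/3}$.

\begin{mtheorem}\label{main1}
Let $\eps,K>0$, and let $\ell$ be a prime that is sufficiently large in terms of $\eps$ and $K$. Let $m$ be a sufficiently large power of $\ell$, let $1\le w\le m^{2/3-\eps}$, and let $n=m+w-1$. Then
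\[A(n,4,w)\ge(1-n^{-K})J(n,w).\]
Moreover, there are $n-w+1$ pairwise disjoint $(n,4,w)$-codes that together contain all but at most an $n^{-K}$ fraction of the words of weight $w$.
\end{mtheorem}

Thus Steiner systems $S(w-1,w,n)$, and large sets of them, exist up to an error $n^{-K}$ on $n=w^{3/2+o(1)}$ points. Some arithmetic hypothesis is needed for this accuracy. If $m$ is even and $w\ge2$, then the codewords through a $(w-2)$-set form a matching on an odd number $m+1$ of points, so that $A(n,4,w)\le\frac{m}{m+1}J(n,w)$.

Our second result has no arithmetic hypothesis, and it covers weights proportional to the length.

\begin{mtheorem}\label{main2}
For every $\eps>0$ there is $p_0>0$ with the following property. If $p=(w-1)/n$ satisfies $n^{-1/6}\le p\le p_0$, then
\[A(n,4,w)\ge(1-p^{2-\eps})J(n,w).\]
\end{mtheorem}

The loss in Proposition~\ref{gs} has a simple cause. The checksum reserves a value for every coordinate, and the values of the $w-1$ coordinates already occupied cannot be used. We attach values to the zeros of a word instead of to fixed coordinates. The zeros are dealt out to the nodes of a tree, each node taking a prescribed number and handing the rest to its parent. Changing one coordinate disturbs all ancestors of a node, but the values are arranged in nested subgroups so that this disturbance does no harm.

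Section~\ref{construction} describes this construction, and Section~\ref{existence} supplies the designs placed at the nodes. Sections~\ref{polynomial} and~\ref{linear} prove the two main theorems. The one deep result that we use is a decomposition theorem of Keevash, applied only to hypergraphs of bounded uniformity. The encoding of a large set as a partite decomposition is also due to him \cite{KeevashII,KeevashCol}. Locating an error by a partition of a group is the principle behind Hamming codes and the codes of Herzog and Sch\"onheim \cite{HS}. Our lengthening method starts from a standard product, of the kind used in the partitioning construction \cite{vPE,BSSS} and by Kabatyanskii and Panchenko \cite{KP}.

\section{A Combinatorial Construction}\label{construction}

Let $f$ be a coloring of words of length $n$. A word $y$ is {\em good} for $f$ if the colors $f(y+u)$, where $u$ runs over the zeros of $y$, are distinct. Otherwise $y$ is {\em bad}.

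\begin{lemma}\label{col2code}
Suppose that the words of length $n$ and weight $w$ are colored with $m$ colors, and that at most an $\eta$ fraction of the words of weight $w-1$ are bad. Then there are $m$ pairwise disjoint $(n,4,w)$-codes of total size at least $(1-w\eta)\binom nw$. In particular, $A(n,4,w)\ge(1-w\eta)\binom nw/m$.
\end{lemma}
\begin{proof}
Delete every $w$-set that contains a bad $(w-1)$-set. At most $\eta\binom n{w-1}(n-w+1)=w\eta\binom nw$ sets are deleted, and what remains of each color class is a code.
\end{proof}

We therefore look for colorings with $n-w+1$ colors and very few bad words. They are assembled from the following objects. If a word has at least $Q$ zeros, its {\em $Q$-head} is the prefix that ends with its $Q$th zero.

\begin{definition}
Let $H$ be a proper subgroup of a finite abelian group $G$, and let $Q=|G|-|H|$. A {\em $(G,H)$-prefix coloring of order $C$} is a map $h$ from the finite binary words with at least $Q$ zeros to $G$ with the following properties.
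\begin{description}
\item[(T1)] The value $h(x)$ depends only on the $Q$-head of $x$.
\item[(T2)] Suppose that $y$ has at least $Q+1$ zeros, and has fewer than $C$ ones before its $(Q+1)$th zero. As $u$ runs over the first $Q$ zeros of $y$, the difference $h(y+u)-h(y)$ takes each value in $G\setminus H$ exactly once.
\end{description}
\end{definition}

\begin{example}
Let $G=\bz_3$ and $H=\{0\}$, so that $Q=2$. Color the $2$-heads of weight at most two as below, and all other heads arbitrarily.
\[
\begin{array}{c|cccccc}
\text{head}&00&100&010&1100&1010&0110\\ \hline
h&0&1&2&0&2&1
\end{array}
\]
This is a prefix coloring of order two. For instance, $y=0010$ has head $00$ and color $0$. Filling its first or second zero gives $1010$ or $0110$, of colors $2$ and $1$. In both cases the head grows by the same two coordinates.
\end{example}

\begin{definition}
A {\em subgroup tree} of a finite abelian group $W$ is a rooted tree with a subgroup $G_v\le W$ at each node $v$, subject to the following condition. Let $H_v=\{0\}$ if $v$ is the root, and otherwise let $H_v$ be the subgroup at the parent of $v$. Then $H_v$ is a proper subgroup of $G_v$, and the sets $G_v\setminus H_v$ partition $W\setminus\{0\}$.
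\end{definition}

Fix a subgroup tree of a group $W$ of order $m$. Put $Q_v=|G_v|-|H_v|$, so that $\sum_vQ_v=m-1$. Suppose that each node $v$ has a $(G_v,H_v)$-prefix coloring $h_v$ of order $C$. Fix also a partition of $[n]$ into sets $S_v$, possibly empty, indexed by the nodes.

Given a word $x$ of length $n$, we define sets of coordinates $I_v(x)$ and $R_v(x)$, working from the leaves to the root. The {\em input} of $v$ is
\[I_v(x)=S_v\cup\bigcup_{c\text{ a child of }v}R_c(x).\]
The node $v$ {\em keeps} the coordinates of its input, in increasing order, up to and including the $Q_v$th zero of $x$ among them. The other coordinates of the input form the {\em remainder} $R_v(x)$. If some node $v$ has fewer than $Q_v$ zeros in its input, the procedure stops and we set $f(x)=0$. Otherwise we set
\begin{equation}\label{color}
f(x)=\sum_v h_v\bigl(x|_{I_v(x)}\bigr)\in W.
\end{equation}

Call a word $y$ {\em regular} if it has exactly $m$ zeros and, for every node $v$, the word $y|_{I_v(y)}$ has at least $Q_v+1$ zeros and fewer than $C$ ones before its $(Q_v+1)$th zero.

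\begin{proposition}\label{regular}
Every regular word is good for $f$.
\end{proposition}
\begin{proof}
Let $y$ be regular. The nodes keep disjoint sets of coordinates, and these sets contain $m-1$ zeros of $y$ in total. So exactly one zero $u_0$ is kept by no node. Filling $u_0$ changes neither the coordinates that a node keeps nor their values. Hence $f(y+u_0)=f(y)$ by (T1).

Now fix a node $v$. Let $u$ be one of the $Q_v$ zeros kept by $v$, and let $x=y+u$. We compare the terms of Eq.~(\ref{color}) for $x$ and $y$.

First let $t$ be a node other than $v$ and its ancestors. Its children are nodes of the same kind, and $t$ does not keep $u$. By induction from the leaves, $t$ has the same input, keeps the same coordinates, and contributes the same term for $x$ as for $y$.

It follows that $I_v(x)=I_v(y)$. For the word $x$, the node $v$ keeps its input up to the $(Q_v+1)$th zero of $y$ in that input. Thus $R_v(x)$ does not contain $u$, does not depend on the choice of $u$, and has one zero fewer than $R_v(y)$. By (T2), the change in the term of $v$ runs through $G_v\setminus H_v$ as $u$ varies.

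Finally, let $t$ be a proper ancestor of $v$. By induction along the path to the root, $I_t(x)$ does not contain $u$, does not depend on $u$, and has one zero fewer than $I_t(y)$. It therefore still has at least $Q_t$ zeros, so the procedure does not stop. The change in the term of $t$ is independent of $u$ and lies in $G_t\subseteq H_v$.

Consequently, there is $\theta_v\in H_v$ such that $f(y+u)-f(y)$ runs through
\[(G_v\setminus H_v)+\theta_v=G_v\setminus H_v\]
as $u$ runs over the zeros kept by $v$. These sets partition $W\setminus\{0\}$, and $u_0$ gives the difference $0$. So the $m$ colors $f(y+u)$ are distinct.
\end{proof}

\section{Existence of Prefix Colorings}\label{existence}

We use the following special case of a theorem of Keevash.

\begin{theorem}[{Keevash \cite[Theorem 7.8]{KeevashII}, \cite[Theorem 3.2]{KeevashCol}}]\label{keevash}
For every $j\ge2$ there are $\gamma>0$ and $n_0$ such that the following holds. Let $V$ and $Z$ be disjoint sets with $|Z|\ge n_0$ and $|Z|/2\le|V|\le2|Z|$. Let $\E$ be a family of sets of the form $y\cup\{c\}$, where $y\in\binom V{j-1}$ and $c\in Z$. Assume the following.
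\begin{description}
\item[(C1)] Each $y\in\binom V{j-1}$ lies in at least $(1-\gamma)|Z|$ members of $\E$. Each set $z\cup\{c\}$ with $z\in\binom V{j-2}$ and $c\in Z$ lies in at least $(1-\gamma)|V|$ members of $\E$.
\item[(C2)] For $1\le s\le j$, each $\sigma\in\binom V{j-s}$ lies in exactly $s\binom{|V|-j+s}{s}$ members of $\E$.
\item[(C3)] For $1\le s\le j$, $\sigma\in\binom V{j-s}$ and $c\in Z$, the number of members of $\E$ that contain $\sigma\cup\{c\}$ is divisible by $s$.
\end{description}
Then there is a map $h:\binom Vj\to Z$ such that, for every $y\in\binom V{j-1}$, the values $h(y+u)$ with $u\in V\setminus y$ list each element of $\{c:y\cup\{c\}\in\E\}$ exactly once.
\end{theorem}

To obtain this form from \cite[Theorem 3.2]{KeevashCol}, decompose the $j$-graph $\binom Vj\cup\E$ into complete $j$-graphs with $j$ vertices in $V$ and one vertex in $Z$. Condition (C1) gives the density and typicality hypotheses when $\gamma$ is small and $n_0$ is large. Conditions (C2) and (C3) are the divisibility hypotheses, since the degree vectors of $\sigma$ and $\sigma\cup\{c\}$ in one such complete $j$-graph are $(1,s)$ and $(0,s)$. The value $h(x)$ is the vertex of $Z$ in the member of the decomposition that contains $x$.

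We apply Theorem~\ref{keevash} once for each weight of a head. The colors chosen at lower weights determine the next family $\E$, and we have no control over those choices. The point of the next proof is that (C3) holds whatever they are.

\begin{proposition}\label{prefix}
For every $C\ge1$ there is $\ell_0$ such that the following holds. If $G$ is a finite abelian group with $\gcd(|G|,C!)=1$, and $H$ is a subgroup of index at least $\ell_0$, then a $(G,H)$-prefix coloring of order $C$ exists.
\end{proposition}
\begin{proof}
For $j=0,1,\ldots,C$, we define $h$ on the $Q$-heads of weight $j$, so that (T2) holds for all words with fewer than $j$ ones before the $(Q+1)$th zero. Heads of weight greater than $C$ are colored arbitrarily, and $h$ is extended to all words by (T1). The head of weight zero gets color $0$. The $Q$ heads of weight one get the $Q$ elements of $G\setminus H$ in any order.

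Let $2\le j\le C$ and $V=[Q+j-1]$. A head of weight $j$ has length $Q+j$ and ends in a zero, so these heads correspond to the $j$-subsets of $V$. A subset $y\subseteq V$ with $|y|\le j-1$, viewed as a word of length $|V|$, has at least $Q$ zeros, so $h(y)$ is already defined. If a word has exactly $j-1$ ones before its $(Q+1)$th zero, then that zero is in position $Q+j$. It is therefore enough to color $\binom Vj$ so that
\[\{h(y+u):u\in V\setminus y\}=G\setminus(h(y)+H)\qquad\text{for all }y\in\tbinom V{j-1}.\]
This is the conclusion of Theorem~\ref{keevash} for $Z=G$ and
\[\E=\bigl\{y\cup\{c\}:y\in\tbinom V{j-1},\ c\notin h(y)+H\bigr\}.\]
The hypotheses on $|V|$ and $|Z|$ hold when $\ell_0$ is large. We check (C1)--(C3).

Each $(j-1)$-subset of $V$ lies in exactly $Q$ members of $\E$. A $(j-2)$-subset $z$ has $Q+1$ zeros in $V$, and the first $Q$ of them give distinct values $h(z+u)$ by induction. So at most $|H|+1$ of these zeros satisfy $h(z+u)\in c+H$, and $z\cup\{c\}$ lies in at least $Q-|H|$ members of $\E$. This gives (C1) for large $\ell_0$.

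Let $\sigma\in\binom V{j-s}$. It lies in $Q\binom{Q+s-1}{s-1}=s\binom{Q+s-1}{s}$ members of $\E$, which is (C2).

For (C3), let $T$ be the operator on functions $\varphi:G\to\mathbb Q$ given by
\[(T\varphi)(g)=\sum_{a\in G\setminus H}\varphi(g+a).\]
Suppose that $y\subseteq V$ has size $j-1-i$ with $i\ge1$, so that it has $Q+i$ zeros. By induction, (T2) applies to the first $Q$ of them. By (T1), filling one of the last $i$ does not change the color. Hence
\[\sum_{u\in V\setminus y}\varphi(h(y+u))=\bigl((T+i)\varphi\bigr)(h(y)).\]
Start from $\sigma$ and add $s-1$ elements one at a time. Each $(j-1)$-set containing $\sigma$ is reached in $(s-1)!$ ways, so
\[(s-1)!\sum_{\sigma\subseteq y\in\binom V{j-1}}\varphi(h(y))=\bigl((T+s-1)\cdots(T+1)\varphi\bigr)(h(\sigma)).\]
Take $\varphi=T1_c$, where $1_c$ is the indicator function of $c$. Then $\varphi(g)=1$ if $c\notin g+H$, and $\varphi(g)=0$ otherwise. So the number of members of $\E$ containing $\sigma\cup\{c\}$ is
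\[s\cdot(M1_c)(h(\sigma)),\qquad\text{where}\quad M=\frac{T(T+1)\cdots(T+s-1)}{s!}.\]
It remains to show that $M$ is an integer matrix.

Let $E_G$ and $E_H$ be the operators that average over $G$ and over cosets of $H$. Then $T=|G|E_G-|H|E_H$. The operators $E_G$, $E_H-E_G$ and $1-E_H$ are orthogonal idempotents with sum $1$, and $T$ acts on their images by the integers $Q$, $-|H|$ and $0$. A product of $s$ consecutive integers is divisible by $s!$, so $M$ is an integer combination of these three idempotents. Thus $|G|M$ is an integer matrix. So is $s!M$, and $\gcd(|G|,s!)=1$. Hence $M$ is an integer matrix, and (C3) holds.
\end{proof}

\section{Constructions for $w\le m^{2/3-\eps}$}\label{polynomial}

This section proves the following statement.

\begin{proposition}\label{fixedweight}
Let $0<\eps<1/10$ and $K>0$. Let $\ell$ be a prime that is sufficiently large in terms of $\eps$ and $K$, and let $m$ be a sufficiently large power of $\ell$. If $1\le w\le m^{2/3-\eps}$ and $n=m+w-1$, then the words of length $n$ and weight $w$ can be colored with $m$ colors so that at most an $m^{-K}$ fraction of the words of weight $w-1$ are bad.
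\end{proposition}

Put $C=\lceil2(K+3)/\eps\rceil$. Let $\ell>C$ be a prime that is at least the number $\ell_0$ of Proposition~\ref{prefix}, and let $m=\ell^a$. In this section, implied constants depend only on $\eps$, $K$ and $\ell$.

\subsection{A Subgroup Tree}

Let $b=\lfloor(1/3+\eps/2)a\rfloor$, $d=a-b$ and
\[B=\ell^b=\Theta(m^{1/3+\eps/2}).\]
Let $r$ be the least integer with $2^{1-r}\le\eps$. Set $d_0=0$, and $d_i=\lfloor d/2^{r-i}\rfloor$ for $i\in[r]$. For large $a$ we have
\begin{equation}\label{dims}
1\le d_1\le\eps a,\qquad d_r=d,\qquad 2d_i\le d_{i+1}\le2d_i+1\quad(1\le i<r).
\end{equation}

\begin{lemma}\label{tree}
The group $W=\bF_\ell^a$ has a subgroup tree of depth $r$ in which $Q_v=\Theta(B)$ for every node $v$, and each node of depth $i<r$ has $O(\ell^{d_{i+1}-d_i})$ children.
\end{lemma}
\begin{proof}
Choose subspaces $W_0\subset W_1\subset\cdots\subset W_r=W$ with $\dim W_i=b+d_i$. Place $W_0$ at the root. For $i\ge1$, we choose the nodes of depth $i$ so that their groups are subspaces of $W_i$ of dimension $b+i$, and their sets $G_v\setminus H_v$ partition $W_i\setminus W_{i-1}$. The number $\nu_i$ of nodes of depth $i$ is then given by
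\[\nu_0=1,\qquad \nu_i=\frac{\ell^{d_i}-\ell^{d_{i-1}}}{\ell^i-\ell^{i-1}}\quad(i\ge1),\]
and so $\nu_i=\Theta(\ell^{d_i})$.

Suppose that the nodes of depth $i<r$ have been chosen. There are $\tau=(\ell^{d_{i+1}-d_i}-1)/(\ell-1)$ subspaces $U$ of $W_{i+1}$ that contain $W_i$ as a hyperplane. Their sets $U\setminus W_i$ partition $W_{i+1}\setminus W_i$. By Eq.~(\ref{dims}), $\tau\ge\nu_i$. So we can distribute these subspaces among the nodes of depth $i$, giving at most $2\tau/\nu_i$ to each.

If $U$ is given to $v$, create one child of $v$ for each distinct subspace $G=G_v+\langle g\rangle$ with $g\in U\setminus W_i$. Since $G_v\subseteq W_i$, the sets $G\setminus G_v$ partition $U\setminus W_i$. Every $U$ produces the same number of children. Hence $v$ has at most $2\nu_{i+1}/\nu_i=O(\ell^{d_{i+1}-d_i})$ children.
\end{proof}

Each $H_v$ has index at least $\ell$ in $G_v$, and $|G_v|$ is a power of $\ell$. So Proposition~\ref{prefix} provides a prefix coloring of order $C$ at every node.

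\subsection{Allocating the Coordinates}

It remains to choose the sets $S_v$. Each subtree must receive somewhat more zeros than it keeps, and a parent must be large enough to take up the surplus of its children.

Let $p=(w-1)/n$, so that $(1-p)n=m$ and $pm\le w$. Let $M_v$ be the sum of $Q_t$ over all nodes $t$ in the subtree rooted at $v$. By Lemma~\ref{tree}, a node $v$ of depth $i$ has
\[M_v=O(B\ell^{d-d_i})=O(m\ell^{-d_i}).\]
For every node $v$ other than the root, define
\[\Delta_v=m^{\eps/4}\bigl(1+\sqrt{pM_v}\bigr),\qquad N_v=\left\lceil\frac{M_v+\Delta_v}{1-p}\right\rceil.\]
For the root, define $N_v=n$. In both cases $(1-p)N_v\ge M_v$.

Let $v$ have depth $i<r$. Summing over its children $c$ gives
\[\sum_c(\Delta_c+1)=O\Bigl(m^{\eps/4}\bigl(\ell^{d_{i+1}-d_i}+\sqrt w\,\ell^{d_{i+1}/2-d_i}\bigr)\Bigr).\]
If $i\ge1$, then Eq.~(\ref{dims}) gives $\ell^{d_{i+1}-d_i}=O(\ell^{d/2})=O(m^{1/3})$ and $\ell^{d_{i+1}/2-d_i}=O(1)$. If $i=0$, then $\ell^{d_1}\le m^\eps$ and $\sqrt w\,\ell^{d_1/2}\le m^{1/3}$. In both cases the sum is $O(m^{1/3+\eps/4})$, which is less than $Q_v$ for large $m$. Therefore
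\[(1-p)\sum_cN_c\le\sum_c(M_c+\Delta_c+1)\le M_v\le(1-p)N_v.\]
So we may partition $[n]$ into sets $S_v$ of sizes $N_v-\sum_cN_c$. The union $X_v$ of the sets $S_t$ over the subtree rooted at $v$ then has size $N_v$. Let $f$ be the resulting coloring from Section~\ref{construction}.

We use the Chernoff--Bernstein inequality in the following form. If $X$ is a binomial random variable with mean $\lambda$, then
\begin{equation}\label{chernoff}
\Pr(|X-\lambda|\ge\Delta)\le2\exp\left(-\frac{\Delta^2}{2(\lambda+\Delta)}\right).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{fixedweight}]
Choose $y$ according to $\mu_p$, and consider two events.
\begin{description}
\item[(E1)] For some node $v$ other than the root, $y$ has at most $M_v$ zeros in $X_v$.
\item[(E2)] For some node $v$, the procedure reaches $v$, and $y$ has at least $C$ ones among the first $Q_v+C$ coordinates of $I_v(y)$.
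\end{description}
In (E2), we use all of $I_v(y)$ if it has fewer than $Q_v+C$ coordinates. Note that the tree has fewer than $m$ nodes.

For a node $v$ other than the root, the expected number of zeros in $X_v$ is at least $M_v+\Delta_v$. The expected number of ones is $pN_v=O(pM_v+\Delta_v)$. By Eq.~(\ref{chernoff}), applied to the number of ones, (E1) has probability at most $2m\exp(-\Omega(m^{\eps/4}))$.

For (E2), run the procedure with children before parents, and reveal a coordinate of $y$ only when a node reads and keeps it. When the procedure reaches $v$, the set $I_v(y)$ is determined by the revealed values, and none of its own coordinates has been revealed. These coordinates are therefore still independent, each being one with probability $p$. Since $p\le m^{-1/3-\eps}$, the event in (E2) occurs at $v$ with probability at most
\[\bigl((Q_v+C)p\bigr)^C=O(m^{-\eps C/2})=O(m^{-K-3}).\]
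So the probability that (E1) or (E2) occurs is $O(m^{-K-2})$.

Suppose that $|y|=w-1$ and that neither event occurs. Then each $X_v$ contains at least $M_v+1$ zeros. At the root, this holds because $y$ has $m$ zeros and $M_v=m-1$. The proper descendants of $v$ keep $M_v-Q_v$ zeros in total. By induction from the leaves, the procedure does not stop, and each $I_v(y)$ contains at least $Q_v+1$ zeros. If $C$ ones preceded the $(Q_v+1)$th of these zeros, then the first $C$ ones would lie among the first $Q_v+C$ coordinates, which is excluded. Hence $y$ is regular, and it is good by Proposition~\ref{regular}.

Finally, the mean $w-1=pn$ of $|y|$ is an integer, so it is a most likely weight and has probability at least $1/(n+1)$. Conditioned on this weight, $y$ is uniform. So the fraction of bad words of weight $w-1$ is $O(m^{-K-1})$, which is at most $m^{-K}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
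We may assume that $\eps<1/10$. Apply Proposition~\ref{fixedweight} with $K+2$ in place of $K$, and then Lemma~\ref{col2code}. For large $m$ we have $wm^{-K-2}\le n^{-K}$, and $\binom nw/m=J(n,w)$.
\end{proof}

\section{Constructions for Linear Weight}\label{linear}

Fix $0<\eps<1/10$, and let $p>0$ be sufficiently small in terms of $\eps$. In this section, implied constants depend only on $\eps$. An {\em $(n,m,\eta)$-coloring} is a coloring of all words of length $n$ with at most $m$ colors, such that the set of bad words has $\mu_p$-measure at most $\eta$. We first construct one such coloring of moderate length, and then lengthen it.

\subsection{A Starting Coloring}

\begin{proposition}\label{seed}
There is an $(N,m,p^{1260})$-coloring with $N\le p^{-3}$ and
\[1-p\le\frac mN\le(1-p)\bigl(1+O(p^{2-3\eps/4})\bigr).\]
\end{proposition}
\begin{proof}
Fix a prime $\ell$ for which Proposition~\ref{fixedweight} holds with parameters $\eps/10$ and $K=1260$. Let $m$ be the power of $\ell$ with $p^{-3+\eps}\le m<\ell p^{-3+\eps}$. Put
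\[\Delta=p^{-1+\eps/4},\qquad N=\left\lfloor\frac{m-\Delta}{1-p}\right\rfloor.\]
Since $\Delta/m=O(p^{2-3\eps/4})$, the bounds on $N$ and $m/N$ hold.

Call a weight $k$ {\em typical} if $|k-pN|\le\Delta$. We have $pN=\Theta(p^{-2+\eps})$. By Eq.~(\ref{chernoff}), the words of atypical weight have measure at most $2\exp(-\Omega(p^{-\eps/2}))$.

Let $k$ be typical. Then $N-k\le(1-p)N+\Delta\le m$. Also $k+1=O(p^{-2+\eps})$, which is at most $m^{2/3-\eps/10}$ because $(3-\eps)(2/3-\eps/10)>2-\eps$. Proposition~\ref{fixedweight} colors the $(k+1)$-subsets of $[m+k]$ with $m$ colors so that at most an $m^{-1260}$ fraction of the $k$-subsets are bad. Restrict this coloring to a uniformly random set of $N$ coordinates. A good set stays good under restriction, so for some choice the fraction of bad $k$-sets is still at most $m^{-1260}$. Identify the chosen coordinates with $[N]$.

Do this separately for each typical $k$, and color the remaining words arbitrarily. The bad words have measure at most $m^{-1260}+2\exp(-\Omega(p^{-\eps/2}))\le p^{1260}$.
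\end{proof}

\subsection{Lengthening}

We begin with two elementary operations.

\begin{lemma}\label{basic}
If there is an $(N,m,\eta)$-coloring, then there is an $(N',m,\eta)$-coloring for every $N'\le N$, and a $(PN,Pm,P\eta)$-coloring for every positive integer $P$.
\end{lemma}
\begin{proof}
For the first statement, fix the last $N-N'$ coordinates. By averaging, some choice of their values leaves the bad words with conditional measure at most $\eta$.

For the second, let the given coloring $f$ take values in $\bz_m$. Split a word of length $PN$ into blocks $x_a$ of length $N$, indexed by $a\in\bz_P$. Give it the color
\[\Bigl(\sum_aa|x_a|,\ \sum_af(x_a)\Bigr)\in\bz_P\times\bz_m.\]
Filling a zero in block $a$ adds $a$ to the first component. So a word is good whenever all its blocks are good.
\end{proof}

This product fails once $P$ is about $1/\eta$. To reach all lengths, we modify it so that one exceptional block does no harm. A small set $\Pi$ of block indices is set aside for this purpose.

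\begin{lemma}\label{reserve}
For every sufficiently large $P$, there is $\Pi\subseteq\bz_P$ with $|\Pi|\le2P^{4/5}$ and the following property. For each $a\in\bz_P$, there is $\theta_a\in\bz_P$ such that $a\pm\theta_a$ and $a\pm2\theta_a$ all lie in $\Pi$.
\end{lemma}
\begin{proof}
Put each element in $\Pi$ independently with probability $P^{-1/5}$. Fix $a$. As $\theta$ runs over the integers with $P/8<\theta<P/4$, the residues $a\pm\theta$ and $a\pm2\theta$ are all distinct. So the probability that no $\theta$ works for $a$ is at most $(1-P^{-4/5})^{P/9}\le\exp(-P^{1/5}/9)$. By Markov's inequality, $|\Pi|\le2P^{4/5}$ with probability at least $1/2$. A union bound completes the proof.
\end{proof}

\begin{proposition}\label{amplify}
Suppose that there is an $(N,m,\eta)$-coloring with $N\le2m$, and let $P$ be large enough for Lemma~\ref{reserve}. Then there is an $(n,Pm,2P^2N^4\eta^2)$-coloring for every $n\le(P-2P^{4/5})N$.
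\end{proposition}
\begin{proof}
Let $f$ be the given coloring, with values in $\bz_m$. Let $D$ be the set of words $y+u$ for which $y$ is bad. Choose an injection $\iota:\bz_N\to\{1,2\}\times\bz_m$, and define
\[(\phi(x),c(x))=\begin{cases}(0,f(x)),&x\notin D,\\ \iota\bigl(\sum_{i\in x}i \bmod N\bigr),&x\in D.\end{cases}\]
Every word $y$ is good for the coloring $(\phi,c)$. Indeed, two extensions of $y$ in $D$ have different checksums. An extension in $D$ and one outside $D$ have different values of $\phi$. If two extensions lie outside $D$, then $y$ is good for $f$, so they have different values of $c$.

Call $y$ {\em exceptional} if $y\in D$, or if $y+u\in D$ for some zero $u$. Since $p\le1/2$, we have $\mu_p(D)\le N\eta$. If $y+u\in D$, then $y$ is obtained from a bad word by adding one element and removing one element. Each bad word gives at most $N^2$ such words, all of the same measure as itself. So the exceptional words have measure at most $2N^2\eta$.

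Take $\Pi$ and the elements $\theta_a$ from Lemma~\ref{reserve}. Consider words made of blocks $x_a$ of length $N$, indexed by $a\in\bz_P\setminus\Pi$, and define
\[F(x)=\Bigl(\sum_a\bigl(a|x_a|+\theta_a\phi(x_a)\bigr),\ \sum_ac(x_a)\Bigr)\in\bz_P\times\bz_m.\]
Filling a zero in block $a$ adds $a+j\theta_a$ to the first component, where $j\in\{0,\pm1,\pm2\}$ is the change in $\phi$. This increment is $a$ if $j=0$, and lies in $\Pi$ otherwise. Since $a\notin\Pi$, we also see that $j\theta_a\ne0$ for $j\in\{\pm1,\pm2\}$.

Two extensions of a word within the same block differ in $\phi$ or in $c$, so they receive different colors. Now consider extensions in two different blocks $a$ and $a'$, where block $a$ is not exceptional. The first has increment $a$, and the second has an increment in $\{a'\}\cup\Pi$. These differ as well.

So a word that is bad for $F$ has at least two exceptional blocks. The blocks are independent, so the bad words have measure at most $\binom P2(2N^2\eta)^2\le2P^2N^4\eta^2$. The length is $(P-|\Pi|)N$, and Lemma~\ref{basic} reduces it to $n$.
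\end{proof}

\begin{proposition}\label{alllengths}
For every $n\ge p^{-6}$, there is an $(n,m,n^{-20})$-coloring with
\[m\le(1-p)n\bigl(1+O(p^{2-3\eps/4})\bigr).\]
\end{proposition}
\begin{proof}
Let $N_0$ and $m_0$ be the parameters from Proposition~\ref{seed}, and put $\rho_0=(1+p^3)m_0/N_0$. Define
\[\rho(n)=\begin{cases}\rho_0,&p^{-6}\le n\le p^{-60},\\ (1+4n^{-1/15})\,\rho(\lceil n^{2/3}\rceil),&n>p^{-60}.\end{cases}\]
We show by induction on $n$ that there is an $(n,\lfloor\rho(n)n\rfloor,n^{-20})$-coloring.

If $n\le p^{-60}$, apply Lemma~\ref{basic} to the starting coloring with $P=\lceil n/N_0\rceil$, and shorten the result to length $n$. The number of colors is at most $(n+N_0)m_0/N_0\le\rho_0n$. The bad words have measure at most $np^{1260}\le n^{-20}$.

If $n>p^{-60}$, put $N=\lceil n^{2/3}\rceil$ and $P=\lceil n^{1/3}+3n^{4/15}\rceil$. Since $p$ is small, $n$ is large, and
\[p^{-6}\le N<n,\qquad (P-2P^{4/5})N\ge n,\qquad PN\le(1+4n^{-1/15})n.\]
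Also $N\le2\lfloor\rho(N)N\rfloor$, because $\rho(N)\ge1-p$. Apply Proposition~\ref{amplify} to the coloring of length $N$. The result has length $n$ and at most $P\rho(N)N\le\rho(n)n$ colors. Its bad words have measure at most
\[2P^2N^{4-40}\le8n^{2/3-24}\le n^{-20}.\]
This completes the induction.

To bound $\rho(n)$, list the arguments greater than $p^{-60}$ that occur in its recursion as $n_1<n_2<\cdots$. Then $n_{i+1}\ge2^{15}n_i$, so $\sum_i4n_i^{-1/15}\le8p^4$. Hence $\rho(n)\le\rho_0e^{8p^4}$, and the result follows from Proposition~\ref{seed}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
We may assume that $\eps<1/10$. Take the coloring of Proposition~\ref{alllengths} for $p=(w-1)/n$. The words of weight $w-1$ have $\mu_p$-measure at least $1/(n+1)$, so at most an $(n+1)n^{-20}$ fraction of them are bad. Since $(1-p)n=n-w+1$, Lemma~\ref{col2code} gives
\[A(n,4,w)\ge\frac{1-n^{-17}}{1+O(p^{2-3\eps/4})}\,J(n,w).\]
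As $n\ge p^{-6}$, this is at least $(1-p^{2-\eps})J(n,w)$ when $p_0$ is small enough.
\end{proof}

We can restate this result as a length threshold, in the manner of \cite{CDLL,CZ}. Proposition~\ref{gs} brings a code within a factor $1-\delta$ of the Johnson bound once $n\ge w/\delta$. For large weights, the factor $1/\delta$ can be replaced by almost its square root.

\begin{corollary}
Let $0<\eps<1$, let $\delta>0$ be sufficiently small in terms of $\eps$, and let $w\ge\delta^{-5}+1$. Then $A(n,4,w)\ge(1-\delta)J(n,w)$ for all $n\ge w\delta^{-1/2-\eps}$.
\end{corollary}
\begin{proof}
Here $p=(w-1)/n\le\delta^{1/2+\eps}$. If $p\le\delta$, use Proposition~\ref{gs}. Otherwise $p^6n=p^5(w-1)\ge1$, so Main Theorem~\ref{main2} applies, and $p^{2-\eps}\le\delta^{(1/2+\eps)(2-\eps)}\le\delta$.
\end{proof}

\section{Conclusion}

We have combined designs of bounded block size into codes of unbounded weight, using exactly the number of colors that a large set would use. At suitable lengths $n=w^{3/2+o(1)}$, the resulting codes meet the Johnson bound up to a relative error $n^{-K}$, for any fixed $K$. At small relative weight $p$, lengthening them reduces the relative error of the Graham--Sloane bound from $p$ to $p^{2-\eps}$.

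Our codes do not meet the Johnson bound exactly, since a node fails when the word it reads has too many ones. In particular, we have not shown that Steiner systems $S(w-1,w,n)$ exist with $n$ polynomial in $w$. The exponent $2/3$ comes from two competing requirements on the nodes. They must be much shorter than $n/w$, so that they see few ones, and much longer than $\sqrt w$, so that they can take up the fluctuations of the weight. We do not know whether $A(n,4,\lfloor pn\rfloor)\sim J(n,\lfloor pn\rfloor)$ for any fixed $p>0$, and our method does not reach $p=1/2$.

\end{document}
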